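\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Jackson's inequality and $K$-functionals in high dimensions]{Jackson's inequality and $K$-functionals in $L_p(\R^d)$: exact dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 41A17, 41A63; Secondary 41A44, 32W05, 46E35}
\keywords{Moduli of smoothness; Jackson inequality; dimension-free estimates; $K$-functional; entire functions of exponential type}

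\begin{abstract}
We prove that for all $0<p\le2$ the Jackson inequality $E_\s(f)_p\le C\w_r(f,\sqrt d/\s)_p$ holds in $L_p(\R^d)$ with a constant independent of $d$, and that the step $\sqrt d/\s$ is optimal. For $0<p<1$ the known proof gives a constant exponential in $d$. We also find the exact order in $d$ of the constants in the equivalence of the modulus of smoothness with the realization ($0<p\le2$) and with the $K$-functional ($1<p<\infty$).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal of the paper}
Much of the theory of moduli of smoothness rests on two facts: the Jackson inequality, and the equivalence of the modulus with a $K$-functional or its realization. Kolomoitsev and Tikhonov~\cite{KT} established them in $L_p(\R^d)$ for the full range of parameters, including the previously missing multidimensional Jackson inequality for $0<p<1$, and derived from them inequalities of Marchaud and Ulyanov type. The constants in this theory depend on the dimension. Our aim is to determine how.

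The answers for the two facts are different. The Jackson inequality is dimension-free for every $0<p\le2$ and every order, at the same step as in $L_2$. For $p<1$ neither convolution nor duality is available, and we approximate by sums of powers of entire functions. On the other hand, for $1<p<\infty$ the equivalence with the $K$-functional is dimension-free only for the first modulus and $p\le2$. In all other cases it loses a power of $d$, which we compute.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the exponents of the spaces and the orders of differences or derivatives. In particular, \emph{$C$ never depends on $d$}. Two-sided estimates are denoted by $\asymp$. Further, $1/p+1/p'=1$, $a_+=\max\{a,0\}$, and $[a]$ is the integer part of $a$. Functions are complex-valued.

Subsection~1.2 contains the definitions, and Subsection~1.3 the main results with comments on earlier work. In Section~2 we estimate the best approximation of Gauss--Weierstrass integrals. The main results are proved in Section~3.

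\subsection{Definitions}
Let $T_hf=f(\cdot+h)$, $\D_h=T_h-I$, and $\|\cdot\|_p=\|\cdot\|_{L_p(\R^d)}$. For $\alpha\in\N\cup((1/p-1)_+,\infty)$ put
$$
\w_\alpha(f,\delta)_p=\sup_{|h|\le\delta}\|\D_h^\alpha f\|_p,\qquad
\D_h^\alpha=\sum_{j\ge0}(-1)^j\binom\alpha jT_{(\alpha-j)h},
$$
where $|h|$ is the Euclidean norm. Let $\B_{\s,p}$ consist of the bounded continuous $P\in L_p(\R^d)$ with $\operatorname{supp}\widehat P\subset\{|\xi|\le\s\}$, and let $E_\s(f)_p=\inf_{P\in\B_{\s,p}}\|f-P\|_p$. For $r\in\N$ the $K$-functional and its realization are, as in~\cite{KT},
\begin{align*}
\K_r(f,\delta)_p&=\inf_{g\in W_p^r}\Big\{\|f-g\|_p+\delta^r\sup_{|\zeta|=1}\|D_\zeta^rg\|_p\Big\},\\
\mathcal R_r(f,\delta)_p&=\inf_{P\in\B_{1/\delta,p}}\Big\{\|f-P\|_p+\delta^r\sup_{|\zeta|=1}\|D_\zeta^rP\|_p\Big\},
\end{align*}
where $D_\zeta$ is the derivative along $\zeta$.

Let $G,G_1,G_2,\dots$ be independent standard Gaussian vectors in $\R^d$. We will also use the averaged modulus
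$$
\Omega_r(f,t)_p=\big(\E\|\D_{tG_1}\cdots\D_{tG_r}f\|_p^p\big)^{1/p},\qquad \Omega_0(f,t)_p=\|f\|_p .
$$

We record some elementary estimates. Set
$$
\beta=r+(1/p-1)_+ .
$$
We have $\D_{nh}^r=(\sum_{j=0}^{n-1}T_{jh})^r\D_h^r$, and the first factor is a combination of at most $rn$ translations with coefficients at most $n^{r-1}$. Hence
\begin{equation}\label{dil}
\w_r(f,\lambda\delta)_p\lesssim(1+\lambda)^\beta\w_r(f,\delta)_p,\qquad\lambda>0 .
\end{equation}
Kemperman's identity \cite[Ch.~5, Lemma~4.11]{BS} writes $\D_{h_1}\cdots\D_{h_r}$ as a signed sum of translates of the differences $\D_h^r$ with $h=-\sum_{j\in J}h_j/j$, $J\subset\{1,\dots,r\}$. Thus
\begin{equation}\label{kem}
\|\D_{h_1}\cdots\D_{h_r}f\|_p\lesssim\w_r(f,|h_1|+\dots+|h_r|)_p .
\end{equation}
Every moment of $|G|/\sqrt d$ is bounded in $d$, so \eqref{dil} and \eqref{kem} give
\begin{equation}\label{Om}
\Omega_r(f,t)_p\lesssim\w_r(f,t\sqrt d)_p .
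\end{equation}
For integers $n\ge1$ and $N\ge r$ we clearly have
\begin{equation}\label{Om2}
\Omega_N(f,nt)_p\lesssim n^{r/\min(p,1)}\Omega_r(f,t)_p .
\end{equation}
Finally, let $|\nabla^kf|^2=\sum_{j_1,\dots,j_k}|\partial_{j_1}\cdots\partial_{j_k}f|^2=\E|D_{G_1}\cdots D_{G_k}f|^2$. By Minkowski's and H\"older's inequalities,
\begin{equation}\label{grad}
\Omega_k(f,t)_p\le t^k\big\||\nabla^kf|\big\|_p,\qquad1\le p\le2 .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{T1} {\sc (Dimension-free Jackson inequality).}
Let $f\in L_p(\R^d)$, $0<p\le2$, $r\in\N$, and $\s>0$. Then
\begin{equation}\label{J1}
E_\s(f)_p\le C(p,r)\,\Omega_r(f,1/\s)_p .
\end{equation}
Consequently, for every $\alpha\in\N\cup((1/p-1)_+,\infty)$,
\begin{equation}\label{J2}
E_\s(f)_p\le C(p,\alpha)\,\w_\alpha\Big(f,\frac{\sqrt d}\s\Big)_p .
\end{equation}
\end{theorem}

With a constant depending on $d$, the inequality is classical for $p\ge1$, see~\cite{Tim}. For $0<p<1$ it was proved in~\cite{Iv,SKO} on the circle, in~\cite{Tab} on the line, and in~\cite{KT} on $\R^d$. The last proof composes $d$ one-dimensional sampling operators and loses a constant factor with each of them.

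The study of the dependence on $d$ goes back to Newman and Shapiro~\cite{NS} and Yudin~\cite{Yu}. Their method of positive kernels requires $p\ge1$ and gives a dimension-free constant at a step of order $d/\s$. For $p=2$, Theorem~\ref{T1} follows from Plancherel's theorem. For a related $L_1$ estimate in Gauss space, with a logarithmic loss, see~\cite{PSW}.

By \eqref{grad} and the bound $\E\|\D_{tG}\mathbf 1_A\|_1\le t\operatorname{Per}(A)$, inequality \eqref{J1} yields estimates in which the dimension does not appear at all.

\begin{corollary}
If $1\le p\le2$ and $f\in W_p^r(\R^d)$, then $E_\s(f)_p\lesssim\s^{-r}\||\nabla^rf|\|_p$. If $0<p\le2$ and $A\subset\R^d$ has finite measure and finite perimeter, then $E_\s(\mathbf 1_A)_p^p\lesssim\s^{-1}\operatorname{Per}(A)$.
\end{corollary}

The next result shows that $\sqrt d$ in \eqref{J2} cannot be replaced by $o(\sqrt d)$, and gives the exact price of a shorter step.

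\begin{theorem}\label{T2} {\sc (Order of the Jackson and realization constants).}
Let $0<p\le2$, $r\in\N$, and $\beta=r+(1/p-1)_+$. Then, for all $d\in\N$ and $\s,\tau,\delta>0$,
\begin{equation}\label{J3}
\sup_{0\ne f\in L_p(\R^d)}\frac{E_\s(f)_p}{\w_r(f,\tau/\s)_p}\asymp\Big(1+\frac{\sqrt d}\tau\Big)^\beta
\end{equation}
and
\begin{equation}\label{J4}
\sup_{0\ne f\in L_p(\R^d)}\frac{\mathcal R_r(f,\delta)_p}{\w_r(f,\delta)_p}\asymp d^{\beta/2}.
\end{equation}
\end{theorem}

The equivalence $\mathcal R_r\asymp\w_r$ in a fixed dimension is Property~17 of~\cite{KT}. We now turn to the $K$-functional. For $p\ge1$ one always has $\w_r\le2^r\K_r$, so only the opposite estimate is in question.

\begin{theorem}\label{T3} {\sc (Order of the $K$-functional constant).}
Let $1<p<\infty$, $q=\max(p,2)$, and $r\in\N$. Then, for all $d\in\N$ and $\delta>0$,
\begin{equation}\label{K}
\sup_{0\ne f\in L_p(\R^d)}\frac{\K_r(f,\delta)_p}{\w_r(f,\delta)_p}\asymp d^{\,\kappa},\qquad
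\kappa=\frac{r(rq-2)}{4(rq-1)} .
\end{equation}
\end{theorem}

For example, for the second modulus in $L_2(\R^d)$ the constant is of order $d^{1/3}$. That the supremum is finite is the theorem of Johnen and Scherer~\cite{JS}; see also \cite[Property~16]{KT}. For $r=1$ the problem is related to the extension of Lipschitz maps from Euclidean space into $L_p$. The case $\kappa=0$ corresponds to Ball's theorem~\cite{Ball}, and the change at $p=2$ to the examples of Naor~\cite{Na01}, which lead to the smaller exponent $(p-2)/p^2$, see~\cite{NR}.

\begin{remark}
We do not determine the order of the Jackson constant for $p>2$, or that of the $K$-functional constant for $p=1$ and $p=\infty$.
\end{remark}

\section{Inequalities for entire functions and Gaussian means}

Let $S_tf=\E f(\cdot+tG)$ be the Gauss--Weierstrass integral, so that $S_t^j=S_{t\sqrt j}$. Let $\gamma$ be the law of $G$, and let $J_k$ be the orthogonal projection of $L_2(\gamma)$ onto the span of the Hermite polynomials of degree $k$. Put
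$$
U_\rho u(y)=\E u\big(\rho y+\sqrt{1-\rho^2}\,G\big)=\sum_{k\ge0}\rho^kJ_ku(y).
$$
Nelson's theorem~\cite{Nel} states that
\begin{equation}\label{nel}
\|U_\rho u\|_{L_b(\gamma)}\le\|u\|_{L_a(\gamma)}\quad\text{if}\quad1<a\le b<\infty,\quad \rho^2\le\frac{a-1}{b-1}.
\end{equation}
For $u(y)=f(x+ty)$ one has $t^k|\nabla^kS_tf(x)|=\sqrt{k!}\,\|J_ku\|_{L_2(\gamma)}$. Therefore
\begin{equation}\label{level}
t^k|\nabla^kS_tf|\le\sqrt{k!}\,(a-1)^{-k/2}\big(S_t|f|^a\big)^{1/a},\qquad1<a\le2 .
\end{equation}

\subsection{Approximation of Gaussian means in $L_q$, $1<q\le2$}
This subsection is devoted to the following estimate.

\begin{theorem}\label{T4}
Let $f\in L_q(\R^d)$, $1<q\le2$, and $\s,t>0$. Then
\begin{equation}\label{heat}
E_\s(S_tf)_q\le e^{-(q-1)\s^2t^2/2}\|f\|_q .
\end{equation}
\end{theorem}

The dual form of \eqref{heat} is a Euclidean analogue, for exponents $q'\ge2$, of the heat smoothing problem of Mendel and Naor~\cite{MN14}. For recent work on that problem see~\cite{Cor,HS}, and for the related Bernstein--Markov inequalities in Gauss space see~\cite{CCLZ,Kos}.

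We show that a certain dual norm is log-convex and then look at its behaviour at infinity. This scheme, and the use of H\"ormander's estimate in it, are due to Berndtsson~\cite{Ber} and Berndtsson and Lempert~\cite{BL}. The passage from $L_q$ to $L_2$ by the weight $|H|^{q-2}$ follows Berndtsson and P\u aun~\cite{BP}. The additional ingredient is Lemma~\ref{L1}, which allows the weight to move by the heat flow.

Fix $L>0$. Let $\T_L=\R^d/L\Z^d$, with normalized measure $dx$, and let $X=\C^d/L\Z^d$, with coordinates $z=x+iy$ and measure $dx\,dy$. This is a Stein manifold, and H\"ormander's theorem (see \cite[Ch.~VIII, Theorem~6.1]{Dem}) takes the following form. If $\Phi$ is smooth and strictly plurisubharmonic and $\alpha$ is a $\bar\partial$-closed $(0,1)$-form on $X$, then $\bar\partial u_0=\alpha$ has a solution with
\begin{equation}\label{hor}
\int_X|u_0|^2e^{-\Phi}\le\int_X|\alpha|_\Phi^2\,e^{-\Phi},
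\end{equation}
provided the right-hand side is finite. Here $|\cdot|_\Phi^2$ is the Hermitian form given by the inverse of the matrix $(\partial^2\Phi/\partial z_j\partial\bar z_k)$.

In this subsection, $\D$ without a subscript is the Laplacian, subscripts on functions of $y$ denote partial derivatives, and the constants in $C$ and $O(\cdot)$ may depend on all the data.

\begin{lemma}\label{L1}
Let $1<q\le2$. Let $w=e^{-\phi(y)}$, where $\phi$ is smooth and convex and $|D^\nu w|\le C_\nu w$ for all multi-indices $\nu$. Let $H\not\equiv0$ be holomorphic on $X$ with $\int_X|H|^qw<\infty$. Denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the inner product of $L_2(X,|H|^{q-2}w)$, and by $\Pi$ the orthogonal projection onto its subspace $\mathcal A$ of holomorphic functions. Then
\begin{equation}\label{key}
\int_X|H|^q\,\D^2w\le\Big\|\Pi\Big(H\frac{\D w}w\Big)\Big\|^2 .
\end{equation}
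\end{lemma}

\begin{proof}
The weight is locally bounded from below, so $\mathcal A$ is closed. Put $V_j=-iq\,\partial H/\partial z_j$. For $a>0$ the function $|H|^a$ is subharmonic on $X$, and off the zeros of $H$ its Laplacian is $(a/q)^2|H|^{a-2}\sum_j|V_j|^2$. The latter function is thus locally integrable. Taking $a=q$, testing against $w(y)\chi(y/n)$ with a smooth cut-off $\chi$, and letting $n\to\infty$, we see that $V_j\in\mathcal A$.

In the sense of distributions,
$$
2i\frac\partial{\partial\bar z_j}\big(\bar H|H|^{q-2}\big)=\bar V_j|H|^{q-2}.
$$
To see this, replace $|H|^2$ by $|H|^2+\e$ and use dominated convergence; the right-hand side is locally square integrable by the case $a=2q-2$ above. For a function $b(y)$ we have $\partial b/\partial\bar z_j=\frac i2b_j$. Integrating by parts with the same cut-offs, we obtain
\begin{equation}\label{parts}
\int_XF\bar H|H|^{q-2}\,b_j=\int_XF\bar V_j|H|^{q-2}\,b,\qquad F\in\mathcal A,\quad b=D^\nu w .
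\end{equation}
Taking $b=w_j$ and summing over $j$ gives
\begin{equation}\label{proj}
\Pi(H\D w/w)=-\Pi u,\qquad u=\sum_j\phi_jV_j .
\end{equation}

We have $\partial u/\partial\bar z_k=\frac i2\sum_j\phi_{jk}V_j$. Apply \eqref{hor} to $\alpha=\bar\partial u$ and
$$
\Phi=\phi(y)+\e|y|^2+(1-q/2)\log(|H|^2+\e).
$$
Since $q\le2$, the complex Hessian of $\Phi$ is at least $\frac14(\phi_{jk}+2\e\delta_{jk})$. Hence $|\alpha|_\Phi^2\le\sum\phi_{jk}V_j\bar V_k$. As $\e\downarrow0$, the weights $e^{-\Phi}$ increase to $|H|^{q-2}w$. A weak limit $u_0$ of the solutions therefore satisfies $u-u_0\in\mathcal A$ and
$$
\|u-\Pi u\|^2\le\|u_0\|^2\le\sum_{j,k}\int_X\phi_{jk}V_j\bar V_k|H|^{q-2}w .
$$
Now $w_{jk}=(\phi_j\phi_k-\phi_{jk})w$. Using \eqref{parts} with $F=V_j$, and then its complex conjugate with $F=H$, we get
$$
\|\Pi u\|^2\ge\sum_{j,k}\int_XV_j\bar V_k|H|^{q-2}w_{jk}
=\sum_{j,k}\int_XV_j\bar H|H|^{q-2}w_{jkk}=\int_X|H|^q\D^2w .
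$$
Together with \eqref{proj}, this is \eqref{key}.
\end{proof}

Let $\mathcal T_\s$ be the space of trigonometric polynomials on $\T_L$ with frequencies $k\in\frac{2\pi}L\Z^d$, $|k|\le\s$.

\begin{lemma}\label{L2}
Let $1<q\le2$ and $s>0$. For every trigonometric polynomial $F$ on $\T_L$,
$$
\inf_{P\in\mathcal T_\s}\|F-P\|_{L_q(\T_L)}\le e^{-q\s^2s/2}\Big(\E\|F(\cdot+i\sqrt s\,G)\|_{L_q(\T_L)}^q\Big)^{1/q}.
$$
\end{lemma}

\begin{proof}
Let $Y$ be independent of $G$, with density $w^0(y)=c\,e^{-R|y|}$, and let $w^s$ be the density of $Y+\sqrt s\,G$. Then $\partial_sw^s=\frac12\D w^s$, and $w^s$ is log-concave as a convolution of log-concave functions. Since $e^{-R|h|}\le w^0(y-h)/w^0(y)\le e^{R|h|}$, we have $w^0\le Cw^s$ and $|D^\nu w^s|\le C_\nu w^0$, locally uniformly in $s>0$. In particular, the space $A$ of holomorphic functions $H$ on $X$ with
$$
\|H\|_{(s)}=\Big(\int_X|H|^qw^s\Big)^{1/q}<\infty
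$$
does not depend on $s$.

If $H=\sum c_ke^{i(k,z)}\in A$, then $|c_k|e^{-(k,y)}\le\|H(\cdot+iy)\|_{L_q(\T_L)}$, whence
\begin{equation}\label{coef}
|c_k|^q\,e^{q^2|k|^2s/2}\,\E e^{-q(k,Y)}\le\|H\|_{(s)}^q .
\end{equation}
The expectation is at least $1$, and it is infinite for $q|k|>R$. So $A$ is a finite-dimensional space of trigonometric polynomials. It contains $F$ if $R$ is large. The function $y\mapsto\|H(\cdot+iy)\|_{L_q(\T_L)}^q$ is convex, because it is plurisubharmonic and independent of $x$. By Jensen's inequality, $\|H\|_{L_q(\T_L)}\le\|H\|_{(s)}$.

We may assume that $F\notin\mathcal T_\s$. Choose a functional $\ell$ of norm one on $L_q(\T_L)$ which vanishes on $\mathcal T_\s$ and for which $\ell(F)$ is the distance from $F$ to $\mathcal T_\s$. Let $N(s)$ be the norm of $\ell$ on $(A,\|\cdot\|_{(s)})$. This function is positive and continuous, and by the above and \eqref{coef},
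\begin{equation}\label{ends}
N(s)\le1,\qquad N(s)\le Ce^{-q\s^2s/2},
\end{equation}
with $C$ independent of $s$.

We claim that $\log N$ is convex. Fix $s>0$, put $w=w^s$, and take $H\in A$ with $\|H\|_{(s)}=1$ and $\ell(H)=N(s)$. We use the notation of Lemma~\ref{L1}. By H\"older's inequality, $\mathcal A\subset A$. Since the $L_q$ norm is differentiable and $H$ is extremal, $\ell(Z)=N(s)\langle Z,H\rangle$ for $Z\in\mathcal A$. Uniformly in $y$,
$$
w^{s+\e}=w\Big(1+\e\lambda+\frac{\e^2}2\mu+O(|\e|^3)\Big),\qquad\lambda=\frac{\D w}{2w},\quad\mu=\frac{\D^2w}{4w}.
$$
Set $m=\langle\lambda H,H\rangle$ and $Z=\Pi(\lambda H)-mH$. Then $\langle Z,H\rangle=0$, so $\ell(Z)=0$, and $\langle Z,\lambda H\rangle=\|Z\|^2$. Lemma~\ref{L1} says that $\int_X|H|^q\mu w\le m^2+\|Z\|^2$. The concavity of $t^{q/2}$ gives
$$
|H-\e Z|^q\le|H|^q+\frac q2|H|^{q-2}\big(\e^2|Z|^2-2\e\operatorname{Re}Z\bar H\big).
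$$
Integrating against $w^{s+\e}$, we find
$$
\|H-\e Z\|_{(s+\e)}^q\le1+\e m+\frac{\e^2}2\big(m^2-(q-1)\|Z\|^2\big)+O(|\e|^3)\le e^{\e m}+O(|\e|^3).
$$
Since $\ell(H-\e Z)=N(s)$, it follows that
$$
\log N(s+\e)+\log N(s-\e)-2\log N(s)\ge-O(|\e|^3).
$$
A continuous function with this property at every point is convex, which proves the claim.

By \eqref{ends}, the convex function $\log N(s)+q\s^2s/2$ is bounded above on $(0,\infty)$, and hence non-increasing. Its limit at $0$ is at most $0$. Thus $\ell(F)\le e^{-q\s^2s/2}\|F\|_{(s)}$. It remains to let $R\to\infty$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
First let $f$ be a trigonometric polynomial on $\T_L$. Put $\rho=\sqrt{q-1}$, $s=(q-1)t^2/q$, and $u(y)=f(x+ty/\sqrt q)$. Checking on exponentials, we see that
$$
S_tf(x+i\sqrt s\,y)=\sum_k(i\rho)^kJ_ku(y).
$$
The $L_2(\gamma)$ norm of this sum equals $\|U_\rho u\|_{L_2(\gamma)}$, which is at most $\|u\|_{L_q(\gamma)}$ by \eqref{nel}. Hence $\E\|S_tf(\cdot+i\sqrt s\,G)\|_{L_q(\T_L)}^q\le\|f\|_{L_q(\T_L)}^q$. Lemma~\ref{L2} now gives the analogue of \eqref{heat} on $\T_L$, which extends to all $f\in L_q(\T_L)$ by density.

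On $\R^d$ it suffices to consider continuous $f$ with compact support. Let $f_L$ be its $L$-periodization and $Q_L=[-L/2,L/2]^d$. For large $L$ there are $P_L\in\mathcal T_\s$ such that $g_L=S_tf_L-P_L$ satisfies $\|g_L\mathbf 1_{Q_L}\|_q\le e^{-(q-1)\s^2t^2/2}\|f\|_q$. Along a subsequence, $g_L\mathbf 1_{Q_L}$ converges weakly in $L_q$ to some $g$ obeying the same bound. By periodicity, $g_L\to g$ in $\mathcal S'(\R^d)$; also $S_tf_L\to S_tf$ there. So $S_tf-g$ has its spectrum in $\{|\xi|\le\s\}$ and belongs to $\B_{\s,q}$.
\end{proof}

\subsection{Approximation of Gaussian means in $L_p$, $0<p\le1$}
We reach $p\le1$ by extracting a root. Nonlinear changes of this kind go back to the Mazur map, and they were recently used for Lipschitz maps into $L_1$ in~\cite{Na26,OAI}. Here we need the root to be smooth of every order.

\begin{lemma}\label{L3}
Let $0<p\le1$, $N\in\N$, and $t>0$. Let $b$ be a bounded measurable function such that $B=(S_t|b|^2)^{1/2}\in L_p(\R^d)$. Then, for all $\tau,\s>0$,
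$$
\Omega_N(S_tb,\tau)_p\lesssim(\tau/t)^N\|B\|_p,\qquad E_\s(S_tb)_p\lesssim(\s t)^{-N}\|B\|_p .
$$
\end{lemma}

\begin{proof}
We use \eqref{J1} for exponents in $(1,2]$. It is derived from Theorem~\ref{T4} alone in Step~1 of Section~3.

Splitting $b$ into four parts, we may assume that $b\ge0$ and $b\ne0$. Then $F=S_tb$ is smooth and $0<F\le B$. Put
$$
m=[2/p],\qquad q=mp\in(1,2],\qquad v=F^{1/m}.
$$
Let $\eta=1/(mN)$ and $1/a=1-\eta/2$. H\"older's inequality gives $(S_tb^a)^{1/a}\le F^{1-\eta}B^\eta$. So, by \eqref{level},
$$
|\nabla^kF|/F\lesssim t^{-k}(B/F)^\eta,\qquad1\le k\le N .
$$
By the chain rule, $\nabla^kv$ is a linear combination of the tensors $F^{1/m}\bigotimes_{j=1}^l(\nabla^{k_j}F/F)$ with permuted indices, where $k_j\ge1$ and $k_1+\dots+k_l=k$. The number of terms and the coefficients depend only on $k$ and $m$. Since $l\eta\le1/m$, we obtain $|\nabla^kv|\lesssim t^{-k}B^{1/m}$. By \eqref{grad},
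\begin{equation}\label{root}
\Omega_k(v,\tau)_q\lesssim(\tau/t)^k\|B\|_p^{1/m},\qquad0\le k\le N .
\end{equation}

By the Leibniz rule for differences, $\D_{h_1}\cdots\D_{h_N}(v^m)$ is a sum of $m^N$ products of $m$ factors. The factors are translates of $(\prod_{j\in I_l}\D_{h_j})v$, where $I_1,\dots,I_m$ form a partition of $\{1,\dots,N\}$ into possibly empty sets. H\"older's inequality and \eqref{root} give the first estimate.

By \eqref{J1} in $L_q$ and \eqref{root}, there is $P\in\B_{\s/m,q}$ with $\|P\|_q\lesssim\|v\|_q$ and $\|v-P\|_q\lesssim(\s t)^{-N}\|B\|_p^{1/m}$. Then $P^m\in\B_{\s,p}$ and
$$
\|F-P^m\|_p\le m\|v-P\|_q\,\big\||v|+|P|\big\|_q^{m-1}\lesssim(\s t)^{-N}\|B\|_p ,
$$
which is the second estimate.
\end{proof}

A function $g\in L_p$ need not satisfy $\|(S_t|g|^2)^{1/2}\|_p\lesssim\|g\|_p$. This can be repaired by deleting the values of $g$ which are much larger than the nearby ones, and the cost of doing so is controlled by differences.

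\begin{lemma}\label{L4}
Let $0<p\le1$, $\theta=p/(2-p)$, $N\in\N$, and $t>0$. For every bounded $g\in L_p(\R^d)$ there is a bounded $F\in L_p(\R^d)$ such that, for all $\tau,\s>0$,
\begin{gather}
\|g-F\|_p\lesssim\Omega_N(g,t)_p^\theta\,\|g\|_p^{1-\theta},\label{s1}\\
\Omega_N(F,\tau)_p\lesssim(\tau/t)^N\|g\|_p,\qquad E_\s(F)_p\lesssim(\s t)^{-N}\|g\|_p .\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
Let $n$ be the least positive integer with $n^2\ge4N/p$, and put
$$
M=2\sum_{j=1}^N\binom NjS_{nt\sqrt j}|g|^{p/2},\qquad b=g\,\mathbf 1_{\{|g|^{p/2}\le M\}} .
$$
Expanding $D=\D_{ntG_1}\cdots\D_{ntG_N}g$, we see that $|g|^{p/2}\le\E|D|^{p/2}+M/2$ pointwise. Thus $|g|^p\le4\E|D|^p$ wherever $b\ne g$. By \eqref{Om2},
\begin{equation}\label{trunc}
\|g-b\|_p\lesssim\Omega_N(g,t)_p,\qquad\text{and hence}\qquad\Omega_N(b,t)_p\lesssim\Omega_N(g,t)_p .
\end{equation}

Let $B_0=|b|$ and $B_k=(S_{t\sqrt k}|b|^2)^{1/2}$. We claim that
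\begin{equation}\label{Bk}
\|B_k\|_p\lesssim\|g\|_p,\qquad0\le k\le N .
\end{equation}
This is clear for $k=0$. For $1\le j,k\le N$, apply \eqref{nel} with the exponents $2$ and $4/p$ to $u(y)=|g(x+t\sqrt{k+n^2j}\,y)|^{p/2}$ and $\rho^2=k/(k+n^2j)\le p/4$. This gives
$$
\Big(S_{t\sqrt k}\big(S_{nt\sqrt j}|g|^{p/2}\big)^{4/p}\Big)^{p/2}\le S_{t\sqrt{k+n^2j}}\,|g|^p .
$$
As $|b|^2\le M^{4/p}$, we get $B_k^p\lesssim\sum_jS_{t\sqrt{k+n^2j}}|g|^p$, and integration yields \eqref{Bk}.

Define
$$
F=b-(I-S_t)^Nb=\sum_{k=1}^N(-1)^{k-1}\binom NkS_{t\sqrt k}\,b .
$$
Lemma~\ref{L3} and \eqref{Bk} imply \eqref{s2}. With $D'=\D_{tG_1}\cdots\D_{tG_N}b$ we have, since $\theta/p+(1-\theta)/2=1$,
$$
|b-F|\le\E|D'|\le\big(\E|D'|^p\big)^{\theta/p}\big(\E|D'|^2\big)^{(1-\theta)/2},
\qquad\big(\E|D'|^2\big)^{1/2}\le\sum_{k=0}^N\binom NkB_k .
$$
By H\"older's inequality and \eqref{Bk}, $\|b-F\|_p\lesssim\Omega_N(b,t)_p^\theta\|g\|_p^{1-\theta}$. Combining this with \eqref{trunc} and $\Omega_N(g,t)_p\lesssim\|g\|_p$, we obtain \eqref{s1}.
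\end{proof}

\section{Proofs of Theorems~\ref{T1}, \ref{T2}, and~\ref{T3}}

Theorem~\ref{T1} is deduced from Theorem~\ref{T4} when $p>1$, and from Lemma~\ref{L4} when $p\le1$. It gives the upper estimates in Theorem~\ref{T2}. The proof of Theorem~\ref{T3} uses only \eqref{level} from Section~2.

\subsection*{Proof of Theorem~\ref{T1}}
\emph{Step 1: $1<p\le2$.} Let $A_t=I-(I-S_t)^r$. Then $\|f-A_tf\|_p\le\Omega_r(f,t)_p$. Since $A_t$ preserves $\B_{\s,p}$, Theorem~\ref{T4} gives, for every $P\in\B_{\s,p}$,
$$
E_\s(A_tf)_p=E_\s\big(A_t(f-P)\big)_p\le2^re^{-(p-1)\s^2t^2/2}\|f-P\|_p .
$$
Take $t=n/\s$ with a large integer $n=n(p,r)$. Then
$$
E_\s(f)_p\le\Omega_r(f,n/\s)_p+\tfrac12E_\s(f)_p ,
$$
and \eqref{J1} follows from \eqref{Om2}.

\smallskip
\emph{Step 2: $0<p\le1$.} By density we may assume that $f$ is bounded. Fix any number $\Lambda>\Omega_r(f,1/\s)_p^p$. Let $\theta=p/(2-p)$ and choose $N=N(p,r)$ so that
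$$
a:=Np-r\ge(r+1)/\theta .
$$
Put $t_k=\lambda^k/\s$, where the integer $\lambda\ge2$ will be chosen below; the implied constants do not depend on it. By \eqref{Om2}, $\Omega_N(f,t_k)_p^p\lesssim\lambda^{rk}\Lambda$ for $k\ge0$.

Choose $K\in\N$ with $\|f\|_p^p\le\lambda^{rK}\Lambda$ and set $g_K=f$. For $k=K,K-1,\dots,0$, let $F_k$ be given by Lemma~\ref{L4} with $g=g_k$ and $t=t_k$, and let $g_{k-1}=g_k-F_k$. We show by downward induction that
\begin{equation}\label{ind}
\|g_k\|_p^p\le\lambda^{a+rk}\Lambda,\qquad-1\le k\le K .
\end{equation}
This holds for $k=K$. Suppose that it holds for the indices $k,\dots,K$, where $k\ge0$. Since $g_k=f-\sum_{j>k}F_j$, the first estimate in \eqref{s2} gives
$$
\Omega_N(g_k,t_k)_p^p\lesssim\lambda^{rk}\Lambda+\sum_{j>k}\lambda^{-Np(j-k)}\lambda^{a+rj}\Lambda
\le\lambda^{rk}\Lambda\Big(1+\sum_{l\ge0}\lambda^{-al}\Big)\lesssim\lambda^{rk}\Lambda .
$$
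By \eqref{s1}, with some $C_0=C_0(p,r)$,
$$
\|g_{k-1}\|_p^p\le C_0\lambda^{-a\theta}\lambda^{a+rk}\Lambda\le\frac{C_0}\lambda\,\lambda^{a+r(k-1)}\Lambda .
$$
Taking $\lambda=[C_0]+2$ completes the induction. Finally, by \eqref{ind} and the second estimate in \eqref{s2},
$$
E_\s(f)_p^p\le\|g_{-1}\|_p^p+\sum_{k=0}^KE_\s(F_k)_p^p\lesssim\lambda^a\Lambda\Big(1+\sum_{k\ge0}\lambda^{-ak}\Big).
$$
This proves \eqref{J1}.

\smallskip
\emph{Step 3.} Take an integer $r>\alpha+1/p$. Then $\D_h^r=\D_h^{r-\alpha}\D_h^\alpha$ and $\sum_j|\binom{r-\alpha}j|^{\min(p,1)}<\infty$, so $\w_r(f,\delta)_p\lesssim\w_\alpha(f,\delta)_p$. Now \eqref{J2} follows from \eqref{J1} and \eqref{Om}.\hfill$\square$

\subsection*{Proof of Theorem~\ref{T2}}
The upper estimate in \eqref{J3} follows from \eqref{J2} and \eqref{dil}.

For the lower estimate let $\s=1$. Let $\varphi$ be a B-spline on $\R$ with integer knots, of degree $r-1$ if $p\le1$ and of degree $r$ if $p>1$. In the first case $\D_u^r\varphi$ is $O(|u|^{r-1})$ and vanishes outside a set of measure $O(|u|)$. In the second case $\varphi^{(r)}\in L_p(\R)$. Thus
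$$
\|\D_u^r\varphi\|_{L_p(\R)}\lesssim\min(1,|u|)^\beta .
$$
Also $c_0:=E_1(\varphi)_{L_p(\R)}>0$, because $\B_{1,p}$ is closed in $L_p$ by Nikol'skii's inequality.

For $|\zeta|=1$ let $f_\zeta$ be the product of $\varphi((\zeta,x))$ and the $L_p(\zeta^\perp)$-normalized indicator of a ball of radius $L$ in $\zeta^\perp$; for $d=1$ the second factor is omitted. The restriction of $P\in\B_{1,p}$ to almost every line parallel to $\zeta$ belongs to $\B_{1,p}(\R)$. Hence $E_1(f_\zeta)_p\ge c_0$. Moreover, $\|\D_h^rf_\zeta\|_p\to\|\D^r_{(\zeta,h)}\varphi\|_{L_p(\R)}$ as $L\to\infty$, uniformly in $|h|\le\tau$.

The mean of $|(\zeta,h)|^{\beta p}$ over the unit sphere is $\lesssim(|h|/\sqrt d)^{\beta p}$. Approximating the uniform measure, we find unit vectors $\zeta_1,\dots,\zeta_n$ with
$$
\frac1n\sum_j|(\zeta_j,h)|^{\beta p}\lesssim\big(|h|/\sqrt d\big)^{\beta p},\qquad h\in\R^d .
$$
Put $f=\sum_jf_{\zeta_j}(\cdot-x_j)$. If $L$ is large and the points $x_j$ are far apart, then
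$$
\w_r(f,\tau)_p^p\lesssim n\min\big(1,\tau/\sqrt d\big)^{\beta p}.
$$
Keep $L$ fixed and let the mutual distances of the $x_j$ tend to infinity. Take $P\in\B_{1,p}$ with $\|f-P\|_p^p\le E_1(f)_p^p+o(1)$. These $P$ are bounded in $L_p$. By the inequalities of Nikol'skii and Bernstein, along a subsequence each $P(\cdot+x_j)$ converges locally uniformly to some $P_j\in\B_{1,p}$. Integrating over large disjoint balls centred at the $x_j$, we get along this subsequence
$$
\liminf E_1(f)_p^p\ge\sum_j\|f_{\zeta_j}-P_j\|_p^p\ge nc_0^p .
$$
This proves \eqref{J3}.

The one-dimensional Nikol'skii--Stechkin--Boas inequality \cite[Lemma~1]{KT}, applied on lines parallel to a unit vector $\zeta$, gives $\delta^r\|D_\zeta^rP\|_p\lesssim\|\D^r_{\delta\zeta}P\|_p$ for $P\in\B_{1/\delta,p}$. Therefore
$$
E_{1/\delta}(f)_p\le\mathcal R_r(f,\delta)_p\lesssim E_{1/\delta}(f)_p+\w_r(f,\delta)_p ,
$$
and \eqref{J4} follows from \eqref{J3} with $\tau=1$.\hfill$\square$

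\subsection*{Proof of Theorem~\ref{T3}}
By dilation we may take $\delta=1$. Write $\w=\w_r(f,1)_p$, $a=rq\ge2$, and $s=d^{-a/(4a-4)}$. Then
\begin{equation}\label{bal}
(s\sqrt d)^r=s^{-r+2/q}=d^\kappa .
\end{equation}

\emph{Step 1: reduction to an average over directions.} For the upper estimate it suffices to find, for each probability measure $\nu$ on the unit sphere, a function $g\in W_p^r$ with
\begin{equation}\label{avg}
\|f-g\|_p\le C_1d^\kappa\w,\qquad\int\|D_\zeta^rg\|_p\,d\nu(\zeta)\le C_1d^\kappa\w ,
\end{equation}
where $C_1=C_1(p,r)$. Indeed, consider the continuous functions on the sphere which majorize $\zeta\mapsto\|D_\zeta^rg\|_p$ for some $g$ satisfying the first inequality. They form a convex set. Suppose that none of them is everywhere less than $2C_1d^\kappa\w$. Then the Hahn--Banach theorem gives a probability measure $\nu$ for which all their integrals are at least $2C_1d^\kappa\w$, contrary to \eqref{avg}.

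Let first $a=2$, that is, $r=1$ and $p\le2$. Put $\Sigma=\int\zeta\zeta^Td\nu+I/d$, $h=\Sigma^{1/2}G$, and $g=\E f(\cdot+h)$. Applying \eqref{level} at the origin to $y\mapsto f(x+\Sigma^{1/2}y)-f(x)$, we get
$$
\int|D_\zeta g(x)|^p\,d\nu(\zeta)\le|\Sigma^{1/2}\nabla g(x)|^p\lesssim\E|\D_hf(x)|^p .
$$
Since $\E|h|^2=2$, \eqref{avg} follows from \eqref{dil}. The lower estimate is trivial in this case. From now on $a>2$.

\smallskip
\emph{Step 2: a gain at one frequency.} For $\mu\in C_c^\infty(\R)$ write $\mu(v)=\int\check\mu(u)e^{iuv}du$, and let
$$
\mu[\zeta]f=\int\check\mu(u)f(\cdot+u\zeta)\,du
$$
be the multiplier with symbol $\mu((\zeta,\xi))$. Its norm in $L_p$ is at most $\|\check\mu\|_{L_1(\R)}$. Fix a real even $\vt_0\in C_c^\infty(\R)$ with $\vt_0(v)=1$ for $|v|\le1$ and $\vt_0(v)=0$ for $|v|\ge21/20$. Then $\vt(v)=\vt_0(v/\sqrt2)-\vt_0(v)$ is supported in $1\le|v|\le3/2$. Let $\tilde\vt\in C_c^\infty(\R)$ be equal to $1$ on this set and to $0$ for $|v|\le3/4$.

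Let $u_1,\dots,u_k,\zeta_1,\dots,\zeta_k$ be independent, where $u_j$ has density $|\check\vt|/c$, $c=\|\check\vt\|_{L_1(\R)}$, and $\zeta_j$ has law $\nu$. Put
$$
h=\frac1{\sqrt k}\sum_{j=1}^ku_j\zeta_j,\qquad h'=\frac1{\sqrt k}\sum_{j=1}^{k-1}u_j\zeta_j,\qquad\Gamma_kf=\E f(\cdot+h').
$$
The $u_j$ are symmetric and have all moments. By Khintchine's inequality in Hilbert space, each moment of $|h|$ and $|h'|$ is bounded independently of $k$, $d$, and $\nu$. We claim that
\begin{equation}\label{gain}
\int\big\|\vt[\zeta/\sqrt k]\,\Gamma_kf\big\|_p\,d\nu(\zeta)\lesssim k^{-1/q}\w .
\end{equation}
The argument is in the spirit of the proof of metric cotype for $K$-convex spaces in~\cite{MN08}.

Since $\vt(0)=0$, the variables $\e_j=\operatorname{sign}\check\vt(u_j)$ are independent symmetric signs. We have
$$
Y(\zeta):=\E\big(\e_k\D_h^rf\mid\zeta_k=\zeta\big)
=\frac1c\sum_{l=1}^r(-1)^{r-l}\binom rl\vt[l\zeta/\sqrt k]\,\E f(\cdot+lh').
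$$
The operator $\tilde\vt[\zeta/\sqrt k]$ preserves the term $l=1$ and annihilates the others. So it suffices to estimate $\int\|Y\|_p\,d\nu$. Let $\psi(\zeta)\in L_{p'}$ be the norming functional of $Y(\zeta)$, or $0$ if $Y(\zeta)=0$. The space $L_{p'}$ has Rademacher type $q'=\min(p',2)$. By symmetry in $j$, the Cauchy--Schwarz inequality, and \eqref{dil},
$$
k\int\|Y\|_p\,d\nu=\E\Big\langle\D_h^rf,\sum_{j=1}^k\e_j\psi(\zeta_j)\Big\rangle
\lesssim\big(\E\|\D_h^rf\|_p^2\big)^{1/2}k^{1/q'}\lesssim k^{1/q'}\w .
$$
This proves \eqref{gain}.

\smallskip
\emph{Step 3: the upper estimate.} Let $m\ge0$ be the least integer with $2^m\ge s^{-4}$, and put
$$
\Gamma=S_s\prod_{l=0}^m\Gamma_{2^l},\qquad g=f-(I-\Gamma)^rf=\sum_{j=0}^{r-1}(I-\Gamma)^j\,\Gamma f .
$$
The operator $\Gamma$ is the expectation of a random translation whose length has $L_r$ norm $\lesssim s\sqrt d+m+1$. Here $m\lesssim1+\log d$ and $\kappa>0$. So \eqref{kem}, \eqref{dil}, and \eqref{bal} give
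$$
\|f-g\|_p\lesssim(s\sqrt d+m+1)^r\w\lesssim d^\kappa\w .
$$

Next, $\|D_\zeta^rg\|_p\le2^r\|D_\zeta^r\Gamma f\|_p$. For $|\zeta|=1$ we have, with convergence in $L_p$,
$$
f=\vt_0[\zeta]f+\sum_{l\ge0}\vt[2^{-l/2}\zeta]f .
$$
The functions $v^r\vt_0(v)/(e^{iv}-1)^r$ and $\vt(v)/(e^{iv}-1)^r$ belong to $C_c^\infty(\R)$. Hence
\begin{equation}\label{triv}
\|D_\zeta^r\vt_0[\zeta]f\|_p\lesssim\w,\qquad\|\vt[2^{-l/2}\zeta]f\|_p\lesssim\w .
\end{equation}
The operator $S_s$ is the product of an average over $\zeta^\perp$ and the multiplier $e^{-s^2(\zeta,\xi)^2/2}$. Therefore $D_\zeta^rS_s\tilde\vt[2^{-l/2}\zeta]$ has norm $\lesssim2^{lr/2}(1+s^22^l)^{-r}$ in $L_p$. Using \eqref{gain} for $0\le l\le m$ and \eqref{triv} for the remaining terms, we obtain
\begin{align*}
\int\|D_\zeta^r\Gamma f\|_p\,d\nu
&\lesssim\w\Big(1+\sum_{l=0}^m\frac{2^{l(r/2-1/q)}}{(1+s^22^l)^r}+s^{-2r}\sum_{l>m}2^{-lr/2}\Big)\\
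&\lesssim s^{-r+2/q}\w ,
\end{align*}
because $0<r/2-1/q<r$. By \eqref{bal}, this proves \eqref{avg}.

\smallskip
\emph{Step 4: the lower estimate.} We may assume that $d\ge2$. Let $n$ be an integer with $s^{-a}\le n\le2s^{-a}$, and let $\zeta_1,\dots,\zeta_n$ be independent and uniformly distributed on the unit sphere. For $|h|=1$ we have $\E\exp(d(\zeta_1,h)^2/4)\le\sqrt2$. Apply Markov's inequality, and take the union bound over all sets $J\subset\{1,\dots,n\}$ and a $\frac12$-net of the sphere with at most $5^d$ points. With positive probability,
$$
\sum_{j\in J}(\zeta_j,h)^2\le\frac{16}d\Big(2d+3|J|\log\frac{en}{|J|}\Big)\quad\text{for all }J\ne\emptyset\text{ and }|h|\le1 .
$$
Fix such vectors which are also linearly independent over $\mathbb Q$, as they are almost surely. The $l$-th largest of the numbers $(\zeta_j,h)^2$ is then $\lesssim1/l+d^{-1}\log(en/l)$. Since $a>2$ and $(s\sqrt d)^a=s^{2-a}$ by \eqref{bal}, for $|h|\le1$ we get
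\begin{equation}\label{sum}
\sum_{j=1}^n\big|e^{i(\zeta_j,h)/s}-1\big|^a\lesssim\sum_{l\ge1}\min\big(1,(ls^2)^{-a/2}\big)+n(s\sqrt d)^{-a}\lesssim s^{-2}.
\end{equation}

Take $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\int\chi^2\ge1/2$. Put
$$
\psi_j(x)=e^{i(\zeta_j,x)/s}\chi(x/L-y_j),\qquad f=\sum_{j=1}^n\psi_j,\qquad V=L^d .
$$
Here the $y_j$ are distinct points of $2\Z^d$ if $p>2$, and all $y_j=0$ if $p\le2$. For large $L$ and all $c\in\C^n$,
\begin{equation}\label{norms}
\Big\|\sum_jc_j\psi_j\Big\|_p\lesssim V^{1/p}\|c\|_{\ell_q},\qquad
\|f\|_{p'}\lesssim V^{1/p'}n^{1/q'},\qquad\|f\|_2^2\ge nV/3 .
\end{equation}
For $p>2$ this holds because the supports are disjoint. For $p\le2$ it follows from Khintchine's inequality: by the Kronecker--Weyl theorem, the vector $(e^{i(\zeta_j,x)/s})_{j=1}^n$, $x\in[0,L]^d$, becomes equidistributed on the $n$-torus as $L\to\infty$.

As $L\to\infty$ with $d$ fixed, we have, uniformly in $|h|\le1$,
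\begin{gather*}
\big\|\D_h^r\psi_j-(e^{i(\zeta_j,h)/s}-1)^r\psi_j\big\|_p=o(V^{1/p}),\\
\big\|\psi_j-(-is)^rD_{\zeta_j}^r\psi_j\big\|_{p'}=o(V^{1/p'}).
\end{gather*}
The first relation, \eqref{sum}, and \eqref{norms} give $\w_r(f,1)_p\lesssim V^{1/p}s^{-2/q}$ for large $L$.

In the definition of $\K_r(f,1)_p$ it suffices to consider $g$ with $\|g\|_p\le2\|f\|_p=O(V^{1/p})$. For such $g$, the second relation and integration by parts yield
\begin{align*}
\frac{nV}3&\le\Big|\int(f-g)\bar f\,\Big|+\sum_j\Big|\int g\bar\psi_j\Big|\\
&\lesssim nV^{1/p'}\Big(n^{-1/q}\|f-g\|_p+s^r\sup_{|\zeta|=1}\|D_\zeta^rg\|_p\Big)+o(V).
\end{align*}
Since $n^{-1/q}\le s^r$, we conclude that $\K_r(f,1)_p\gtrsim s^{-r}V^{1/p}$ for large $L$. Hence $\K_r(f,1)_p/\w_r(f,1)_p\gtrsim s^{-r+2/q}=d^\kappa$.\hfill$\square$

\end{document}
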